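\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\title{Undiscounted Games with a Continuum of Players:\\
Nonexistence, Existence, and Random Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mean field games in which players maximize long-run average payoffs. The known existence theorems require an individual's dynamics to be ergodic, or at least weakly communicating, whatever the population does. We ask whether approximate equilibria exist without such a condition, and we make two contributions. First, in general they do not. We give a game with three states, two actions and smooth transitions that has no $\eps$-equilibrium for any $\eps<1/16$. This holds for every initial distribution, for arbitrary history-dependent strategies, and with public randomization. Second, when transitions arise from random matching, stationary $\eps$-equilibria exist for every $\eps>0$, with no communication or minorization assumption. The state space may be unbounded, in which case we require a drift condition that allows unstable strategies. For finite games we also give a condition under which $\eps$-equilibria exist from every initial distribution. Examples show that exact stationary equilibria can fail to exist under random matching, and that random matching cannot be replaced by arbitrary polynomial dependence on the population.
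\end{abstract}

\section{Introduction}

In an anonymous sequential game, or discrete-time mean field game, each of a continuum of players controls an individual Markov chain. Payoffs and transitions depend on the distribution of states and actions in the population. With discounting, equilibria exist under continuity and compactness assumptions \cite{JR}. In many applications, such as congestion, queueing and evolution, the natural criterion is instead the long-run average payoff.

The existence theory for this criterion is much narrower. It assumes that, for every population state, the individual decision problem is weakly communicating or satisfies a minorization condition \cite{WA,Biswas,Wiecek,Saldi}. These conditions can fail when a transition requires meeting another player. Nobody is infected in a population with no infected players, and nobody is helped in a population with no helpers. A transition of tiny probability can determine a player's long-run payoff, so her optimal payoff may jump when that probability reaches zero. Wi\k{e}cek and Altman \cite{WA} showed that exact stationary equilibria may then fail to exist.

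The same discontinuity occurs in stochastic games with finitely many players. There it is overcome by allowing an arbitrarily small error and nonstationary strategies \cite{BF,MN,V2}. In particular, every finite stochastic game has an initial state from which $\eps$-equilibria exist \cite{TV,Vsolv}, and every such game has correlated $\eps$-equilibria \cite{SV}.

This leaves two questions. \emph{Does every finite mean field game have approximate equilibria in the long run?} If not, \emph{which forms of interaction guarantee them without an ergodicity assumption?} Our results are as follows.

\begin{enumerate}
\item \emph{Nonexistence.} The answer to the first question is no. In the game of Theorem~\ref{th:no}, whatever the initial distribution and whatever the population does, some deviation gains nearly $1/16$ per period over all sufficiently long horizons. Public randomization does not help.

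\item \emph{Existence under random matching.} Suppose that enlarging the support of the population state never makes a possible transition impossible. Every random matching model has this property. Theorem~\ref{th:stat} shows that stationary $\eps$-equilibria then exist for every $\eps>0$. No further condition beyond continuity is needed on a finite state space. On a countable space it suffices, under growth bounds, that large states are costly and that one strategy is stabilizing.

\item \emph{Arbitrary initial distributions.} Theorem~\ref{th:init} treats finite games in which players can stay put and no proper set of states is closed under meetings. These games have $\eps$-equilibria from every initial distribution.
\end{enumerate}

The existence proofs share one construction. We restrict the population to a minimal closed set of states and let a small fraction of it try every action. This fraction is imposed on the distribution of play. Imposing it as a small probability of error in each period would not work, because rare errors can have a large long-run cost. Minimality then forces every state in the set to be occupied, which keeps the fixed point away from the discontinuities.

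Section~\ref{sec:rel} reviews the literature and Section~\ref{sec:model} gives the model. Section~\ref{sec:ex} presents the examples, including the nonexistence theorem. Sections~\ref{sec:stat} and~\ref{sec:init} contain the existence theorems. Section~\ref{sec:rev} proves the claims about the examples, and Section~\ref{sec:con} concludes. The remaining proofs are in the appendices.

\section{Related Work}\label{sec:rel}

The closest work is that of Wi\k{e}cek and Altman \cite{WA}. They prove that finite games have exact stationary equilibria when the individual problem is weakly communicating for every population state. They also give a game with no exact stationary equilibrium when this assumption fails. Their example, like ours, uses a transition probability that vanishes on a range of population states. Theorem~\ref{th:no} excludes approximate, nonstationary and publicly randomized equilibria as well. Theorem~\ref{th:stat}(a) covers games that violate their assumption.

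Later work treats larger state spaces under stronger ergodicity conditions. Biswas \cite{Biswas} assumes population-independent transitions, with drift and minorization conditions uniform over controls. Wi\k{e}cek \cite{Wiecek} assumes minorization on a compact space. Saldi \cite{Saldi} assumes drift and minorization conditions uniform over actions and population states. Minorization also underlies recent work on computation and learning \cite{ASAK}. Ergodic mean field games driven by nondegenerate diffusions are studied in \cite{ABC}. Our theorems need neither minorization nor stability of all strategies. They do not contain the results just cited, because we assume countably many states and finitely many actions.

We use several known techniques. We describe best responses by invariant occupation measures, as in the convex analytic approach to Markov decision processes \cite{Borkar}. To apply Kakutani's theorem on an unbounded space we use a Foster--Lyapunov bound that is uniform in the population state, as Adlakha, Johari and Weintraub \cite{AJW} do for discounted games. The discounted fixed point in Appendix~\ref{ap:init} follows Jovanovic and Rosenthal \cite{JR}. Forcing all actions to be used recalls Selten's perturbed games \cite{Selten}. Finally, Theorem~\ref{th:stat} is a counterpart of the theorems on easy, or solvable, initial states in stochastic games \cite{TV,Vsolv}.

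\section{Preliminaries and Definitions}\label{sec:model}

\subsection{Game Model}

\emph{States and types.} Time is indexed by $t=0,1,\ldots$. The state space $X$ is finite or countable. It is partitioned into nonempty sets $X_1,\ldots,X_k$, one for each type of player. Type $i$ has mass $m_i>0$, with $\sum_i m_i=1$. A player's type never changes.

\emph{Actions.} Each player chooses from a finite set $A$.

\emph{Population states.} A population state is a probability distribution $f$ on $X\times A$ with $f(X_i\times A)=m_i$ for all $i$. Let $\F$ be the set of population states, with the $\ell^1$ norm. For $C\subseteq X$ we write $C_i=C\cap X_i$ and $\F(C)=\{f\in\F:f(C\times A)=1\}$. For a distribution $z$ on $X\times A$ we write $z(x)=\sum_a z(x,a)$ and $\ip{h}{z}=\sum_{x,a}h(x,a)z(x,a)$.

\emph{Payoffs and transitions.} A player in state $x$ who chooses $a$ in population state $f$ receives $r(x,a,f)$. She then moves to $y$ with probability $P(y\mid x,a,f)$.

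\begin{assumption}[Continuity]\label{as:cont}
For all $x,a,y$, the functions $r(x,a,\cdot)$ and $P(y\mid x,a,\cdot)$ are continuous on $\F$.
\end{assumption}

\subsection{Equilibrium}

A \emph{strategy} $\sigma$ chooses actions, possibly at random, as a function of the date and the player's own history. It is \emph{stationary} if it depends only on the current state. An initial distribution $\mu$ with $\mu(X_i)=m_i$ and a strategy $\sigma$ generate a \emph{flow} $(f_t)$ recursively: $f_t$ is the law of $(x_t,a_t)$ when $x_0\sim\mu$, actions follow $\sigma$, and $x_{t+1}\sim P(\cdot\mid x_t,a_t,f_t)$. The flow is deterministic, so observing the population gives a player no information.

A single player does not affect the flow. If she starts at $x$ and uses $\sigma'$, her average payoff over $T$ periods is
\[
\gamma_T(x,\sigma')=\frac1T\,\E\sum_{t<T}r(x_t,a_t,f_t).
\]

\begin{definition}[$\eps$-Equilibrium]
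The pair $(\mu,\sigma)$ is an \emph{$\eps$-equilibrium} if, for every $x$ with $\mu(x)>0$,
\[
\limsup_{T\to\infty}\ \sup_{\sigma'}\,\bigl[\gamma_T(x,\sigma')-\gamma_T(x,\sigma)\bigr]\le\eps .
\]
It is \emph{exact} if $\eps=0$. It is \emph{stationary} if $\sigma$ is stationary and the flow is constant.
\end{definition}

This is a demanding notion, since the deviation may depend on the horizon. For negative results we prove more than its failure. For finite $X$, let $\gamma_T(\mu,\sigma')=\sum_x\mu(x)\gamma_T(x,\sigma')$.

\begin{definition}[Exploitability]
The pair $(\mu,\sigma)$ is \emph{$\eps$-exploitable} if some strategy $\sigma'$ satisfies
\[
\liminf_{T\to\infty}\,\bigl[\gamma_T(\mu,\sigma')-\gamma_T(\mu,\sigma)\bigr]\ge\eps .
\]
\end{definition}

An $\eps$-exploitable pair is not an $\eps'$-equilibrium for any $\eps'<\eps$. The same deviation also gains at least $\eps$ if payoffs are evaluated by $\liminf_T\gamma_T$ or by $\limsup_T\gamma_T$.

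\subsection{Random Matching}

In a \emph{random matching} model, each player meets $j$ partners drawn independently from the population, so that
\[
P(y\mid x,a,f)=\sum_{w_1,\ldots,w_j\in X\times A}Q(y\mid x,a,w_1,\ldots,w_j)\,f(w_1)\cdots f(w_j)
\]
for some kernel $Q$. Such transitions are continuous in $f$, and they satisfy the following condition.

\begin{assumption}[Monotone support]\label{as:supp}
If $P(y\mid x,a,f)>0$ and $\supp f\subseteq\supp f'$, then $P(y\mid x,a,f')>0$.
\end{assumption}

The condition also holds whenever the set of possible transitions does not depend on $f$.

\section{Preview of Results and Motivating Examples}\label{sec:ex}

Our first three examples have finitely many states and mark the limits of the existence theory. The fourth has an unbounded state space. Proofs are in Section~\ref{sec:rev}.

\subsection{A Commons with Thresholds}\label{ss:thr}

\emph{States and payoffs.} There is one type. A player uses a common resource heavily ($\sH$), uses it lightly ($\sL$), or is ruined ($\sR$). These states pay $1$, $3/4$ and $0$.

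\emph{Actions.} The action set is $\{\sH,\sL\}$. It names the state that the player wants next.

\emph{Transition dynamics.} A player in $\sH$ moves to $\sR$ with probability $p$. A player in $\sR$ stays there with probability $1-q$. In all other cases the player moves to the state she has chosen. Let $u$ and $v$ be the masses in $\sH$ and $\sR$, and set
\[
p=\varphi(u-\tfrac14),\qquad q=\varphi(v-\tfrac12).
\]
Here $\varphi$ is continuous on $[-1,1]$, with $\varphi(s)=0$ for $s\le0$ and $0<\varphi(s)\le s$ for $s>0$. The choice $\varphi(s)=e^{-1/s}$ for $s>0$ makes the game infinitely differentiable.

\emph{Discussion.} We also allow \emph{public randomization}. This means that players observe a random sequence $\omega_0,\omega_1,\ldots$, independent of their initial states and private randomness, and may condition date-$t$ actions on $\omega_0,\ldots,\omega_t$. The flow is then defined conditionally on this sequence, and $\gamma_T$ includes the expectation over it.

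\begin{theorem}[Nonexistence]\label{th:no}
In the commons with thresholds, every pair $(\mu,\sigma)$ is $\eps$-exploitable for every $\eps<1/16$. This remains true with public randomization.
\end{theorem}

If recovery remains possible in the long run, half of the population stays ruined, although any individual could recover and then stay safe. If it does not, heavy use must eventually be almost harmless. But then too few players engage in it.

\subsection{A Commons with Pairwise Meetings}\label{ss:pair}

Keep the states, actions and payoffs above, and let $p=u/2$ and $q=v/2$. A heavy user now risks ruin when she meets another heavy user. A ruined player may recover when she meets another ruined player. When nobody is ruined, $\sR$ is absorbing, so the individual problem is not weakly communicating.

\begin{proposition}\label{pr:pair}
For every $\eps>0$, this game has a stationary $\eps$-equilibrium, and it has an $\eps$-equilibrium from every initial distribution. It has no exact stationary equilibrium.
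\end{proposition}

Random matching makes transitions polynomial in $f$ with nonnegative coefficients. The signs matter.

\begin{proposition}\label{pr:poly}
There is a finite game with polynomial transitions that has no stationary $\eps$-equilibrium for any $\eps<1/16$.
\end{proposition}

\subsection{A Waiting Game}

\emph{States and payoffs.} A player is waiting, successful or unsuccessful. The last two states are absorbing. Success pays $1$, and the other states pay $0$.

\emph{Actions and transition dynamics.} A waiting player may continue to wait or may stop. If she stops, she meets a random player. She succeeds for sure if that player has already stopped, and with probability $1/2$ otherwise.

\emph{Discussion.} This is a population version of the game of naming the largest integer. It shows that random matching alone does not give existence from a prescribed initial distribution.

\begin{proposition}\label{pr:wait}
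If everyone is initially waiting, every strategy is $\eps$-exploitable for every $\eps<1/4$.
\end{proposition}

\subsection{Interacting Queues}

\emph{States and payoffs.} The state $x\in\mathbb Z_+$ is a backlog of jobs. The payoff is $-x-c(a,f)$, with $c$ bounded and continuous.

\emph{Actions and transition dynamics.} A player with $x\ge1$ completes one job with probability $s(a,a')$, where $a'$ is the action of a random partner. Independently, a new job arrives with probability $\alpha\in(0,1)$. One action, \emph{rest}, has $s=0$ against all partners. Another, \emph{work}, has $s\ge s_0>\alpha$ against all partners. Any further actions are unrestricted.

\emph{Discussion.} Permanent rest makes the backlog diverge, so no stability condition holds uniformly over strategies.

\begin{proposition}\label{pr:queue}
The queueing game has an exact stationary equilibrium.
\end{proposition}

\section{Theory: Stationary Equilibria}\label{sec:stat}

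We look for a fixed point of a perturbed best-response correspondence. The argument needs a compact domain, a closed graph wherever states communicate, and a guarantee that they communicate at the fixed point. We take these in turn. Propositions~\ref{pr:comp}--\ref{pr:supp} are proved in Appendix~\ref{ap:stat}.

\subsection{Compactness}

For $V:X\to[1,\infty)$, let $\Delta V(x,a,f)=\sum_yP(y\mid x,a,f)V(y)-V(x)$.

\begin{assumption}[Stabilizability]\label{as:stab}
There are functions $V,W:X\to[1,\infty)$ and constants $K\ge1$, $\kappa\ge0$ such that $W$ has finite sublevel sets and the following hold.
\begin{enumerate}
\item \emph{Growth.} For all $x,a,f$, we have $|r(x,a,f)|\le KW(x)$. Moreover, $|V(y)-V(x)|\le KW(x)$ whenever $P(y\mid x,a,f)>0$.
\item \emph{One stabilizing action.} For each $x$ there is $a^0(x)$ with $\Delta V(x,a^0(x),f)\le K-W(x)$ for all $f$.
\item \emph{Large states are costly.} For all $x,a,f$, we have $r(x,a,f)+\kappa\Delta V(x,a,f)\le K-W(x)/K$.
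\end{enumerate}
\end{assumption}

For finite $X$ this follows from Assumption~\ref{as:cont}: take $V=W=1$ and $K$ large. With $\kappa=0$, the last condition is a holding cost. With $\kappa>0$, it covers bounded payoffs when every action is stabilizing.

Put $\rho=r+\kappa\Delta V$ and $M=(1+\kappa)K$, so that
\begin{equation}\label{eq:rho}
-MW\le\rho\le K-W/K .
\end{equation}
We abbreviate $\rho(\cdot,\cdot,f)$ to $\rho_f$, and similarly for $r_f$ and $\Delta V_f$.

The \emph{exploring strategy} $\sigma^0$ chooses a uniformly random action with probability $1/(2K+2)$ and chooses $a^0(x)$ otherwise. It uses every action in every state. By the first two conditions,
\begin{equation}\label{eq:drift}
\sum_a\sigma^0(a\mid x)\,\Delta V(x,a,f)\le K-W(x)/2 .
\end{equation}

\begin{definition}[Closed set]
A set $C\subseteq X$ is \emph{closed} if it meets every $X_i$, and $P(C\mid x,a,f)=1$ for all $x\in C$, $a\in A$ and $f\in\F(C)$. It is \emph{minimal} if no proper subset is closed.
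\end{definition}

Thus a population confined to a closed set cannot leave it. The whole space is always closed.

Fix a closed set $C$ and $f\in\F(C)$. Let $\mathcal Z_i(f)$ be the set of probability distributions $z$ on $C_i\times A$ such that $\ip Wz<\infty$ and
\[
z(y)=\sum_{x,a}z(x,a)P(y\mid x,a,f)\quad\text{for all }y .
\]
Let $g_i(f)=\sup_{z\in\mathcal Z_i(f)}\ip{\rho_f}{z}$, and let $\mathcal B_i(f)$ be the set of maximizers. Let $\mathcal E_i(f)$ be the set of $e\in\mathcal Z_i(f)$ with $e(x,a)=e(x)\sigma^0(a\mid x)$ for all $x,a$. Finally, put $B=K(K+2KM+1)$, and note that $B>2K$.

\begin{proposition}\label{pr:comp}
Suppose Assumptions~\ref{as:cont} and~\ref{as:stab} hold. Let $C$ be closed and $f\in\F(C)$.
\begin{enumerate}
\item[(a)] Every $z\in\mathcal Z_i(f)$ satisfies $\ip{\Delta V_f}{z}=0$, and hence $\ip{\rho_f}{z}=\ip{r_f}{z}$.
\item[(b)] The set $\mathcal E_i(f)$ is nonempty and convex. Its elements satisfy $\ip We\le2K$ and $\ip{\rho_f}{e}\ge-2KM$.
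\item[(c)] The set $\mathcal B_i(f)$ is nonempty and convex. Its elements satisfy $\ip Wz\le B$. Also $g_i(f)\le K$.
\item[(d)] Against the constant flow $f$, every $x\in C_i$ satisfies $\limsup_T\sup_{\sigma'}\gamma_T(x,\sigma')\le g_i(f)$.
\end{enumerate}
\end{proposition}

\subsection{Closed Graph}

Call $f\in\F(C)$ \emph{connected} if the chain induced by $\sigma^0$ and $P(\cdot\mid\cdot,\cdot,f)$ is irreducible on each $C_i$. Best responses behave well at connected points.

\begin{proposition}\label{pr:graph}
Suppose Assumptions~\ref{as:cont} and~\ref{as:stab} hold. Let $C$ be closed, let $f_n\to f$ in $\F(C)$, and let $e_n\in\mathcal E_i(f_n)$ and $z_n\in\mathcal B_i(f_n)$. Along a subsequence, $e_n\to e\in\mathcal E_i(f)$ and $z_n\to z\in\mathcal Z_i(f)$. If $f$ is connected, then $z\in\mathcal B_i(f)$.
\end{proposition}

\subsection{Full Support}

Monotone support enters only through the next result. Its part (c) says that any positive mass of explorers spreads over the whole of a minimal closed set.

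\begin{proposition}\label{pr:supp}
Suppose Assumptions~\ref{as:cont}--\ref{as:stab} hold.
\begin{enumerate}
\item[(a)] Every closed set contains a minimal closed set.
\end{enumerate}
Now let $C$ be a minimal closed set and $f\in\F(C)$.
\begin{enumerate}
\item[(b)] If $\supp f=C\times A$, or if the set of possible transitions does not depend on the population state, then $f$ is connected.
\item[(c)] If $f\ge\theta\sum_im_ie_i$ for some $\theta>0$ and $e_i\in\mathcal E_i(f)$, then $\supp f=C\times A$.
\end{enumerate}
\end{proposition}

\subsection{Existence}

\begin{theorem}[Stationary equilibria]\label{th:stat}
Suppose Assumptions~\ref{as:cont}--\ref{as:stab} hold. Then a minimal closed set exists, and every minimal closed set $C$ has the following properties.
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is a stationary $\eps$-equilibrium whose population state has support $C\times A$.
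\item[(b)] If every $f\in\F(C)$ is connected, there is an exact stationary equilibrium with population state in $\F(C)$. This applies in particular when the set of possible transitions does not depend on the population state.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{pr:supp}(a), applied to $X$, gives a minimal closed set. Fix any such set $C$, and let $\mathfrak K=\{f\in\F(C):\ip Wf\le B\}$. This set is convex. It is compact because $W$ has finite sublevel sets. For $\theta\in[0,1)$ define
\[
\Psi_\theta(f)=\Bigl\{\sum_im_i\bigl[(1-\theta)z_i+\theta e_i\bigr]:\ z_i\in\mathcal B_i(f),\ e_i\in\mathcal E_i(f)\Bigr\}.
\]
By Proposition~\ref{pr:comp}, $\Psi_\theta(f)$ is a nonempty convex subset of $\mathfrak K$.

(a) Fix $\theta>0$. The set $\mathfrak K$ contains a point with $W$-moment at most $2K<B$. Mixing it with a small weight on a full-support distribution of finite $W$-moment gives $f^*\in\mathfrak K$ with support $C\times A$.

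For $\eta\in(0,1)$ and $f\in\mathfrak K$, the point $(1-\eta)f+\eta f^*$ has support $C\times A$, so it is connected. By Proposition~\ref{pr:graph}, the correspondence $f\mapsto\Psi_\theta((1-\eta)f+\eta f^*)$ has a closed graph on $\mathfrak K$. The Kakutani--Fan--Glicksberg theorem gives a fixed point $f^\eta$.

Let $\eta\to0$ along a subsequence on which $f^\eta$ and its components converge. Proposition~\ref{pr:graph} shows that the limit has the form
\[
f=\sum_im_i f^{(i)},\qquad f^{(i)}=(1-\theta)z_i+\theta e_i,\qquad z_i\in\mathcal Z_i(f),\quad e_i\in\mathcal E_i(f).
\]
This step does not require $f$ to be connected. Proposition~\ref{pr:supp}(c) now shows that $f$ has support $C\times A$. Hence $f$ is connected, and the last assertion of Proposition~\ref{pr:graph} gives $z_i\in\mathcal B_i(f)$.

Let $\mu(x)=f(x)$ and $\sigma(a\mid x)=f(x,a)/f(x)$ on $C$. Since $f^{(i)}\in\mathcal Z_i(f)$, the pair $(\mu,\sigma)$ generates the constant flow $f$. The strategy $\sigma$ uses every action, so its chain is irreducible on each $C_i$. By Lemma~\ref{le:erg} in Appendix~\ref{ap:pre} and Proposition~\ref{pr:comp}, every $x\in C_i$ satisfies
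\[
\lim_{T\to\infty}\gamma_T(x,\sigma)=\ip{\rho_f}{f^{(i)}}\ge g_i(f)-\theta(K+2KM).
\]
By Proposition~\ref{pr:comp}(d), $(\mu,\sigma)$ is an $\eps$-equilibrium once $\theta(K+2KM)\le\eps$.

(b) Now $\Psi_0$ itself has a closed graph. It therefore has a fixed point $f=\sum_im_iz_i$ with $z_i\in\mathcal B_i(f)$. Define $\mu$ and $\sigma$ as before on the occupied states. Lemma~\ref{le:erg} gives $\gamma_T(x,\sigma)\to g_i(f)$ for each occupied $x\in C_i$, and Proposition~\ref{pr:comp}(d) shows that the equilibrium is exact. The last sentence of (b) follows from Proposition~\ref{pr:supp}(b).
\end{proof}

\section{Theory: Arbitrary Initial Distributions}\label{sec:init}

A stationary equilibrium selects its own initial distribution. In the waiting game the initial distribution is prescribed, and it lies outside every minimal closed set. We show that, in finite games where players can stay put, this is the only obstruction.

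\begin{assumption}[Staying put]\label{as:lazy}
For each $x$ there is an action $a$ such that $P(x\mid x,a,f)>0$ for all $f$.
\end{assumption}

\begin{theorem}[Prescribed initial distribution]\label{th:init}
Suppose $X$ is finite and Assumptions~\ref{as:cont}, \ref{as:supp} and~\ref{as:lazy} hold. Let $\mu$ be an initial distribution supported in a minimal closed set. Then for every $\eps>0$ there is a strategy $\sigma$ such that $(\mu,\sigma)$ is an $\eps$-equilibrium. In particular, if $X$ is its only closed subset, $\eps$-equilibria exist from every initial distribution.
\end{theorem}

The proof is in Appendix~\ref{ap:init}. A small fraction of players randomizes forever, and the rest maximize a discounted payoff. The randomizing players keep all states occupied at all late dates. As a result, differences between discounted values remain bounded as the discount factor tends to one. The waiting game satisfies every hypothesis except the one on the support of $\mu$, so that hypothesis cannot be dropped.

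\section{Examples Revisited}\label{sec:rev}

\subsection{A Commons with Thresholds}

\begin{proof}[Proof of Theorem~\ref{th:no}]
We allow public randomization throughout. Condition on the whole sequence $\omega$, and write $u_t,v_t,p_t,q_t$ for the resulting values at date $t$. Then
\begin{equation}\label{eq:v}
v_{t+1}=v_t+u_tp_t-v_tq_t,
\end{equation}
and the population's mean payoff at date $t$ is
\[
R_t=\tfrac34(1-v_t)+\tfrac14u_t\le1-v_t .
\]

Fix $\delta>0$ and a date $s$. Define $\sigma'$ to follow $\sigma$ before date $s$. At a date $t\ge s$, it chooses $\sH$ if $\sum_{j=s}^t(p_j+q_j)\le\delta$, and $\sL$ otherwise. This rule uses only information available at date $t$. Let $R'_t$ be its expected payoff at date $t$, given $\omega$.

\emph{Case 1: $\sum_tq_t=\infty$.} Then $v_t>1/2$ at some date. If $v_t\ge1/2$, then \eqref{eq:v} gives $v_{t+1}\ge v_t-(v_t-1/2)=1/2$. Hence $R_t\le1/2$ at all late dates.

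The deviator eventually chooses $\sL$ forever. From then on she never enters $\sH$ and never leaves $\sL$. She leaves $\sR$ with probability one, since $\sum_tq_t=\infty$. Thus $R'_t\to3/4$, and $\liminf_t(R'_t-R_t)\ge1/4$.

\emph{Case 2: $\sum_tq_t<\infty$.} By \eqref{eq:v}, $\sum_tu_tp_t\le1+\sum_tq_t<\infty$, and $v_t$ converges to a limit $v_\infty$. Since $q_t\to0$, we have $v_\infty\le1/2$. Since $p_t>0$ only when $u_t>1/4$, we also have $\sum_tp_t<\infty$. In particular $\limsup_tu_t\le1/4$, so
\[
\limsup_tR_t\le\tfrac34(1-v_\infty)+\tfrac1{16}.
\]
Let $E_s$ be the event that $\sum_{j\ge s}(p_j+q_j)\le\delta$. On $E_s$ the deviator chooses $\sH$ forever from date $s$. She is unruined at date $s$ with probability $1-v_s\ge1-v_\infty-\delta$. The probability that she is ruined afterwards is at most $\delta$. Therefore $R'_t\ge1-v_\infty-2\delta$ for $t>s$, and on $E_s$
\[
\liminf_t(R'_t-R_t)\ge\tfrac14(1-v_\infty)-\tfrac1{16}-2\delta\ge\tfrac1{16}-2\delta .
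\]

The events $E_s$ increase with $s$ and exhaust Case 2. Choose $s$ so that the part of Case 2 outside $E_s$ has probability at most $\delta$. On that part, $R'_t-R_t\ge-1$. Fatou's lemma, applied to the time averages, gives
\[
\liminf_T\bigl[\gamma_T(\mu,\sigma')-\gamma_T(\mu,\sigma)\bigr]\ge\tfrac1{16}-4\delta .
\]
Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{A Commons with Pairwise Meetings}

\begin{proof}[Proof of Proposition~\ref{pr:pair}]
This is a random matching game, and it satisfies Assumption~\ref{as:lazy}. A closed set containing $\sL$ contains $\sH$. A closed set containing $\sH$ or $\sR$ contains all three states, as one sees by concentrating the population on that state. So $X$ is the only closed set, and Theorems~\ref{th:stat} and~\ref{th:init} apply.

In a constant flow $u^2/2=v^2/2$, so $u=v$. The population's mean payoff is then $3/4-u/2$. If $u>0$, always choosing $\sL$ yields $3/4$ in the long run from every state. If $u=0$, everyone is in $\sL$, and always choosing $\sH$ yields $1$. Neither case is an exact equilibrium.
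\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:poly}]
Take three types of equal mass. Type 1 plays the commons game, with $u$ and $v$ now denoting fractions within that type. Put $s_2=u-1/4$ and $s_3=v-1/2$.

Types $j=2,3$ have two states, on and off. Their payoffs are zero and their actions have no effect. Let $y_j$ be the fraction of type $j$ that is on. Such a player switches on with probability $(s_j^2+y_j)/2$ and off with probability $(1-s_j^2)/2$. For type 1, set
\[
p=(y_2+s_2)^2/4,\qquad q=(y_3+s_3)^2/4 .
\]
All of these are polynomials with values in $[0,1]$.

In a constant flow, $(1-y_j)(s_j^2+y_j)=y_j(1-s_j^2)$, which says that $y_j=|s_j|$. Type 1 then faces the flow of Section~\ref{ss:thr} with $\varphi(s)=\max(s,0)^2$. Theorem~\ref{th:no} shows that some occupied state of type 1 violates the equilibrium condition for every $\eps<1/16$.
\end{proof}

\subsection{A Waiting Game}

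\begin{proof}[Proof of Proposition~\ref{pr:wait}]
Let $s_t$ be the mass that has stopped before date $t$. It increases from $0$ to a limit $s_\infty$. The population's long-run payoff is
\[
\sum_t(s_{t+1}-s_t)\frac{1+s_t}{2}\le\frac{s_\infty}{2}+\frac{s_\infty^2}{4}.
\]
Stopping at date $t$ yields $(1+s_t)/2$. As $t\to\infty$, the gain from this deviation tends to at least $1/2-s_\infty^2/4\ge1/4$.
\end{proof}

\subsection{Interacting Queues}

\begin{proof}[Proof of Proposition~\ref{pr:queue}]
Assumptions~\ref{as:cont} and~\ref{as:supp} hold because transitions come from random matching. Let $b=1/(2(s_0-\alpha))$, $W(x)=1+x$ and $V(x)=1+bx^2$. Increments are at most one, so $|V(y)-V(x)|\le2bW(x)$. Under \emph{work} we have $\Delta V\le b-x$. Thus Assumption~\ref{as:stab} holds with $\kappa=0$ and $K$ large.

For every $f$, the backlog can rise under \emph{rest} and, if positive, can fall under \emph{work}. So $X$ is the only closed set and every $f$ is connected. Theorem~\ref{th:stat}(b) applies.
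\end{proof}

\section{Conclusions}\label{sec:con}

Continuity does not guarantee approximate equilibria in undiscounted mean field games, even when the initial distribution is free. Random matching does guarantee them, without any ergodicity assumption. We note three questions that our results leave open.

\begin{enumerate}
\item \emph{Analytic transitions.} Proposition~\ref{pr:poly} concerns stationary equilibria only. We do not know whether every finite game with real-analytic transitions has a nonstationary $\eps$-equilibrium from some initial distribution.
\item \emph{Larger closed sets.} Our equilibria live on minimal closed sets, which may describe degenerate outcomes such as the extinction of an epidemic. Equilibria on larger sets require further conditions.
\item \emph{Finite populations.} We have worked only with a continuum. Rare transitions may behave differently in a finite population observed over an unbounded horizon.
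\end{enumerate}

\appendix

\section{Existence: Preliminary Lemmas}\label{ap:pre}

Throughout this appendix, Assumptions~\ref{as:cont} and~\ref{as:stab} hold and $C$ is closed.

The second condition of Assumption~\ref{as:stab} gives $W\le V+K$, so $V$ has finite sublevel sets. The first condition then shows that each state has finitely many possible successors, uniformly over $a$ and $f$. Consequently $\Delta V(x,a,\cdot)$ and $\rho(x,a,\cdot)$ are continuous. For a fixed strategy, initial state and horizon, expectations against the constant flow $f$ are finite sums. They are continuous in $f$ whenever the summands are.

\begin{lemma}\label{le:lim}
Let $f_n\to f$ in $\F(C)$. Let $z_n$ be probability distributions on $C_i\times A$ such that $\sup_n\ip W{z_n}<\infty$ and
\[
z_n(y)-\sum_{x,a}z_n(x,a)P(y\mid x,a,f_n)\to0\quad\text{for every }y .
\]
Then, along a subsequence, $z_n\to z\in\mathcal Z_i(f)$ in $\ell^1$ and $\limsup_n\ip{\rho_{f_n}}{z_n}\le\ip{\rho_f}{z}$.
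\end{lemma}

\begin{proof}
The moment bound makes the sequence tight, so a subsequence converges in $\ell^1$ to a probability distribution $z$. Fatou's lemma gives $\ip Wz<\infty$. The invariance equations pass to the limit because $P$ is bounded and continuous in $f$. The final inequality is Fatou's lemma applied to $K-\rho_{f_n}\ge0$.
\end{proof}

\begin{lemma}\label{le:erg}
Let $f\in\F(C)$ and $z\in\mathcal Z_i(f)$. Let $\sigma_z(a\mid x)=z(x,a)/z(x)$ where $z(x)>0$, with $\sigma_z$ arbitrary elsewhere. For each $x$ with $z(x)>0$ there is $z^x\in\mathcal Z_i(f)$ such that, under $\sigma_z$ and the constant flow $f$,
\[
\frac1T\,\E_x\sum_{t<T}h(x_t,a_t)\to\ip h{z^x}\qquad\text{whenever $|h|/W$ is bounded.}
\]
If the chain is irreducible on $C_i$, then $z^x=z$. If $z\in\mathcal B_i(f)$, then $z^x\in\mathcal B_i(f)$.
\end{lemma}

\begin{proof}
The states charged by an invariant probability distribution split into positive recurrent classes that the chain cannot leave. Let $z^x$ be $z$ conditioned on the class of $x$. Starting from $x$, the time averages of the laws of $(x_t,a_t)$ converge pointwise to $z^x$. By invariance, each of these laws is bounded by $z/z(x)$. Dominated convergence gives the stated limit.

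The distribution $z$ is a mixture of the distinct $z^x$ with positive weights, and each satisfies $\ip{\rho_f}{z^x}\le g_i(f)$. If $z$ is a maximizer, all of these inequalities are equalities.
\end{proof}

\section{Stationary Equilibria: Proofs}\label{ap:stat}

\subsection{Compactness: Proof}

\begin{proof}[Proof of Proposition~\ref{pr:comp}]
(a) By invariance, the bounded function $\min(V,N)$ has zero mean increment under $z$. Its increments from $x$ are bounded in absolute value by $KW(x)$, which is $z$-integrable. Let $N\to\infty$.

(b) Run $\sigma^0$ from some $x\in C_i$, and let $e_T$ be the average of the laws of $(x_t,a_t)$ over $t<T$. Summing \eqref{eq:drift} gives $\ip W{e_T}\le2K+2V(x)/T$. Each invariance equation holds for $e_T$ up to an error of at most $1/T$. Lemma~\ref{le:lim} yields a limit point, and it lies in $\mathcal E_i(f)$.

Convexity is clear. For any $e\in\mathcal E_i(f)$, part (a) and \eqref{eq:drift} give $0\le K-\ip We/2$. The bound on $\ip{\rho_f}{e}$ then follows from \eqref{eq:rho}.

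(c) By (b) and \eqref{eq:rho}, $-2KM\le g_i(f)\le K$. Any $z\in\mathcal Z_i(f)$ with $\ip{\rho_f}{z}\ge-2KM-1$ satisfies $\ip Wz\le B$, again by \eqref{eq:rho}. Apply Lemma~\ref{le:lim} to a maximizing sequence. The set of maximizers is convex because both the objective and the constraints are linear.

(d) Suppose that $\gamma_{T_n}(x,\sigma_n)\ge g_i(f)+\delta$ for some $\delta>0$, some $T_n\to\infty$ and some strategies $\sigma_n$. Let $z_n$ be the average of the laws of $(x_t,a_t)$ over $t<T_n$ under $\sigma_n$. Then
\[
\ip{\rho_f}{z_n}=\gamma_{T_n}(x,\sigma_n)+\kappa\,\frac{\E V(x_{T_n})-V(x)}{T_n}\ge g_i(f)+\delta-\frac{\kappa V(x)}{T_n}.
\]
By \eqref{eq:rho}, the moments $\ip W{z_n}$ are bounded. The invariance equations hold up to an error of at most $1/T_n$. Lemma~\ref{le:lim} gives $z\in\mathcal Z_i(f)$ with $\ip{\rho_f}{z}\ge g_i(f)+\delta$, a contradiction.
\end{proof}

\subsection{Closed Graph: Proof}

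\begin{lemma}\label{le:lsc}
If $f_n\to f$ in $\F(C)$ and $f$ is connected, then $\liminf_ng_i(f_n)\ge g_i(f)$.
\end{lemma}

\begin{proof}
Choose $z\in\mathcal B_i(f)$ and a state $x^*$ with $z(x^*)>0$. By Lemma~\ref{le:erg} and Proposition~\ref{pr:comp}(a), under $\sigma_z$ and the constant flow $f$,
\begin{equation}\label{eq:two}
\frac1T\,\E_{x^*}\sum_{t<T}\rho_f(x_t,a_t)\to g_i(f),\qquad \frac1T\,\E_{x^*}V(x_T)\to0 .
\end{equation}
The second limit is obtained by taking $h=\Delta V_f$. We write $\E^n$ for expectation against the constant flow $f_n$.

\emph{Step 1: the cost of returning to $x^*$.} Let $F=\{x\in C_i:W(x)\le4K\}$, a finite set. By \eqref{eq:drift}, the drift of $V$ under $\sigma^0$ is at most $K\mathbf 1_F-W/4$ on $C_i$.

Since $f$ is connected and $P$ is continuous, there are $\ell\ge1$ and $c>0$ with the following property. For all large $n$, the chain under $\sigma^0$ and $f_n$ reaches $x^*$ within $\ell$ steps with probability at least $c$, from any state in $F$.

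Let $\tau=\inf\{t\ge0:x_t=x^*\}$. A window of $\ell$ dates beginning at a visit to $F$ contains at most $\ell$ visits, and with probability at least $c$ no later visit precedes $\tau$. So the expected number of visits to $F$ before $\tau$ is at most $\ell/c$. Summing the drift inequality up to $\tau$ gives, under $\sigma^0$,
\begin{equation}\label{eq:hit}
\E^n_y\sum_{t<\tau}W(x_t)\le4V(y)+4K\ell/c\qquad(y\in C_i).
\end{equation}
In particular $\tau$ has finite mean.

\emph{Step 2: a cycle.} Fix $T\ge1$. Against $f_n$, start at $x^*$, follow $\sigma_z$ for $T$ periods, and then follow $\sigma^0$ until the state is $x^*$. Divide the expected number of visits to each pair $(x,a)$ by the expected length of this cycle. The result is invariant, because the cycle ends where it began. It has finite $W$-moment by \eqref{eq:hit}. It therefore belongs to $\mathcal Z_i(f_n)$.

It follows that the expected sum of $\rho_{f_n}-g_i(f_n)$ over the cycle is at most zero. On the return leg we use $g_i(f_n)-\rho_{f_n}\le(K+M)W$ and \eqref{eq:hit}. This gives
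\[
T\,g_i(f_n)\ge\E^n_{x^*}\sum_{t<T}\rho_{f_n}(x_t,a_t)-(K+M)\Bigl(4\,\E^n_{x^*}V(x_T)+4K\ell/c\Bigr).
\]
Let $n\to\infty$ with $T$ fixed. Then divide by $T$, let $T\to\infty$, and apply \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:graph}]
Proposition~\ref{pr:comp} bounds the $W$-moments of $e_n$ and $z_n$. Lemma~\ref{le:lim} then gives subsequential limits $e,z\in\mathcal Z_i(f)$. The identity $e_n(x,a)=e_n(x)\sigma^0(a\mid x)$ passes to the limit, so $e\in\mathcal E_i(f)$. If $f$ is connected, Lemmas~\ref{le:lim} and~\ref{le:lsc} give, along the subsequence,
\[
\ip{\rho_f}{z}\ge\limsup_ng_i(f_n)\ge g_i(f).\qedhere
\]
\end{proof}

\subsection{Full Support: Proof}

\begin{proof}[Proof of Proposition~\ref{pr:supp}]
(a) By Proposition~\ref{pr:comp}(b), every closed set meets each of the finite sets $\{x\in X_i:W(x)\le2K\}$. The intersection $D$ of a chain of closed sets therefore meets every $X_i$. If $x\in D$ and $f\in\F(D)$, then every possible successor of $x$ lies in every member of the chain, and hence in $D$. So $D$ is closed, and Zorn's lemma applies.

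(b) Fix $x\in C_i$. Let $D$ consist of the states reachable from $x$ under $f$, including $x$, together with all $C_j$ for $j\ne i$. No transition that is possible under $f$ leaves $D$.

Let $f'\in\F(D)$. Under either hypothesis, a transition that is possible under $f'$ is possible under $f$. In the first case this follows from Assumption~\ref{as:supp}, since $\supp f'\subseteq\supp f$. Hence $D$ is closed, and minimality gives $D=C$.

(c) Let $D$ be the set of states charged by $e=\sum_im_ie_i$. It meets every type. Since $\sigma^0$ uses every action, $\supp e=D\times A$, and so $D\times A\subseteq\supp f$. By invariance of the $e_i$, no transition that is possible under $f$ leaves $D$.

Every $f'\in\F(D)$ has $\supp f'\subseteq\supp f$. By Assumption~\ref{as:supp}, no transition that is possible under $f'$ leaves $D$ either. Hence $D$ is closed, and $D=C$.
\end{proof}

\section{Arbitrary Initial Distributions: Proof}\label{ap:init}

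Throughout this appendix the hypotheses of Theorem~\ref{th:init} hold. Let $C$ be a minimal closed set containing $\supp\mu$. Put $n=|C|$ and $\bar r=\max|r|$, and fix $\theta\in(0,1)$. An \emph{explorer} is now a player who always chooses her action uniformly at random.

\begin{lemma}\label{le:mix}
There is $c>0$, depending only on the game and on $\theta$, with the following property. Let $(f_t)$ be a sequence in $\F(C)$. Let $e_t\in\F(C)$ be the law of the state and action of an explorer facing this sequence, and suppose $f_t\ge\theta e_t$ for all $t$. Then for all $t\ge n$, all $i$ and all $x,y\in C_i$, an explorer at $x$ at date $t$ is at $y$ at date $t+n$ with probability at least $c$.
\end{lemma}

\begin{proof}
Let $D_t$ be the set of states charged by $e_t$. It meets every type, and $D_t\subseteq D_{t+1}$ by Assumption~\ref{as:lazy}.

If $D_t\ne C$, then $D_t$ is not closed. So $P(y\mid x,a,f')>0$ for some $x\in D_t$, $a\in A$, $y\notin D_t$ and $f'\in\F(D_t)$. Since $\supp f'\subseteq D_t\times A\subseteq\supp f_t$, Assumption~\ref{as:supp} gives $y\in D_{t+1}$. Hence $D_n=C$, whatever $e_0$ is.

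The finite sequences $(e_0,f_0,\ldots,f_{n-1},e_n)$ that satisfy the hypotheses form a compact set. Over this set, all entries of $e_n$ on $C\times A$ are therefore at least some $c_0>0$. The same bound applies to every window of length $n$. Thus, for $t\ge n$, $f_t$ lies in the compact set
\[
\mathfrak G=\{f\in\F(C):f\ge\theta c_0\text{ on }C\times A\}.
\]
By Assumption~\ref{as:supp}, all elements of $\mathfrak G$ allow the same transitions. By Proposition~\ref{pr:supp}(b), these transitions connect each $C_i$. They also include a loop at every state. So every product of $n$ explorer kernels with population states in $\mathfrak G$ is positive on $C_i\times C_i$. Compactness gives the uniform bound $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:init}]
\emph{Step 1: an auxiliary discounted game.} Fix $\beta\in(0,1)$. Let $\Sigma$ be the set of Markov strategies $\pi=(\pi_t(\cdot\mid x))_{t\ge0,\,x\in C}$. It is convex and compact in the product topology.

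Given $\pi\in\Sigma$, define a flow recursively by $f_t=(1-\theta)z_t+\theta e_t$. Here $z_t$ is the law of $(x_t,a_t)$ under $\pi$, and $e_t$ is its law for an explorer. Both start from $\mu$ and move according to $P(\cdot\mid\cdot,\cdot,f_t)$.

Let $U_t(x)$ be the optimal $\beta$-discounted payoff against this flow, from state $x$ at date $t$. It satisfies
\begin{equation}\label{eq:bell}
U_t(x)=\max_a\Bigl\{r(x,a,f_t)+\beta\sum_yP(y\mid x,a,f_t)\,U_{t+1}(y)\Bigr\}.
\end{equation}
Each $f_t$ is continuous in $\pi$. So is each $U_t$, being a uniform limit of finite-horizon values.

Map $\pi$ to the set of Markov strategies that use only maximizers in \eqref{eq:bell}. This correspondence has nonempty convex values and a closed graph. It therefore has a fixed point, which we again call $\pi$.

\emph{Step 2: a bound independent of $\beta$.} Fix a type $i$. Let $\overline U_t$ and $\underline U_t$ be the maximum and minimum of $U_t$ on $C_i$, and let $s_t=\overline U_t-\underline U_t$. Clearly $\overline U_t\le n\bar r+\beta^n\overline U_{t+n}$.

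For $t\ge n$, a player can explore for $n$ periods and then play optimally. By Lemma~\ref{le:mix},
\[
\underline U_t\ge-n\bar r+\beta^n\bigl(\overline U_{t+n}-(1-c)s_{t+n}\bigr).
\]
Hence $s_t\le2n\bar r+(1-c)s_{t+n}$. The sequence $(s_t)$ is bounded, so iteration gives $s_t\le2n\bar r/c$ for $t\ge n$. For earlier dates we use $s_t\le2\bar r+s_{t+1}$. Thus
\[
s_t\le S:=2n\bar r(1+1/c)\quad\text{for all }t,
\]
and $S$ does not depend on $\beta$.

\emph{Step 3: removing the discount.} On $C_i$ put $h_t=U_t-\underline U_t\in[0,S]$, and let $d_t=\underline U_t-\beta\underline U_{t+1}$. By \eqref{eq:bell}, any strategy started in $C_i$ satisfies
\[
\E\sum_{t<T}r(x_t,a_t,f_t)\le\sum_{t<T}d_t+\E\sum_{t<T}\bigl[h_t(x_t)-\beta h_{t+1}(x_{t+1})\bigr],
\]
with equality for $\pi$. The last sum lies between $-S$ and $S+(1-\beta)TS$. Therefore, for all $x\in C$ and all $\sigma'$,
\[
\gamma_T(x,\sigma')-\gamma_T(x,\pi)\le(1-\beta)S+2S/T .
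\]

Let $\sigma$ be the strategy that privately decides at date $0$ to explore forever with probability $\theta$, and to follow $\pi$ otherwise. Then $(\mu,\sigma)$ generates the flow $(f_t)$, and
\[
\sup_{\sigma'}\bigl[\gamma_T(x,\sigma')-\gamma_T(x,\sigma)\bigr]\le2\bar r\theta+(1-\beta)S+2S/T .
\]
First choose $\theta$ with $2\bar r\theta\le\eps/2$, which fixes $S$. Then choose $\beta$ with $(1-\beta)S\le\eps/2$. The resulting pair $(\mu,\sigma)$ is an $\eps$-equilibrium.
\end{proof}

\end{document}
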